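\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Poisson Hypothesis for Open Networks:\\Which Disciplines Obey It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which service disciplines guarantee the Poisson Hypothesis in all open
networks of the mean-field type. We show that the mean delays at a node must
satisfy a reciprocity relation. From any node that violates it one can build a
stable network, with arbitrarily low load, which oscillates in its stationary
regime and whose queues stay correlated as its size goes to infinity. Networks
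of quasi-reversible nodes, on the contrary, obey the Hypothesis at every
subcritical load. For four large families of disciplines this gives a complete
answer: the Hypothesis holds for all networks if and only if the discipline is
of product form.
\end{abstract}

\section{Introduction and results}

This paper is about the range of validity of the Poisson Hypothesis (PH) for
large open queueing networks. We want to know which service disciplines
guarantee it, whatever the routing may be.

The Hypothesis goes back to Kleinrock \cite{K}. It applies to networks in which
every server collects its customers from many others, each contributing little.
It predicts the following.

\begin{itemize}
\item The inflow to a server is close to a Poisson flow.

\item The rate of this flow settles to a constant, in a time which does not
grow with the network.

\item In the stationary regime different queues are nearly independent, and
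each behaves as an isolated queue with a Poisson inflow.
\end{itemize}

\noindent The last two predictions rest on the belief that a server smooths the
flow passing through it.

For a FIFO server with one class of customers this belief is a theorem
\cite{RS1,RSV1}, and PH has been proved for various single-class networks
\cite{St,RS1,RS3,PRSV}. Counterexamples are known as well. The one in
\cite{RS2} uses special service times, and the one in \cite{RSV2} is a
particular closed priority network at high load. In both, the infinite network
fails to converge from suitable initial states. The authors of \cite{RSV2}
expected the phenomenon to be fairly general. They pointed out that the
strongest counterexample would be a violation of PH by the stationary measures
of the finite networks, and left this question open. In the opposite direction,
Rybko, Shlosman and Vladimirov proved PH at low load, for closed networks in
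\cite{RSV3} and for open ones in \cite{RSV4}. Their threshold depends on the
network. Bramson \cite{B1} had shown earlier that FIFO networks with long routes
can be transient at arbitrarily low load. Our concern is with stable networks.

We work in the model of \cite{RSV4}: service requirements are exponential, and
the discipline may use the types of the customers and their order of arrival.
Feed an isolated node with Poisson flows of small rates $\lambda_j$, and let
$T_j(\lambda)$ be the mean time that a customer of class $j$ spends there. We
call the node \emph{reciprocal} if
\begin{equation}
\frac{\partial T_j}{\partial\lambda_k}=\frac{\partial T_k}{\partial\lambda_j}
\qquad\text{for all }j,k. \label{rec}
\end{equation}

Our main result, Theorem \ref{main}, is that \emph{every non-reciprocal node
breaks the Poisson Hypothesis, at arbitrarily low load and in the stationary
regime}. The finite networks that we build from such a node are positive
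recurrent, with uniformly bounded mean queues, but their queues do not become
independent. For a single server, (\ref{rec}) holds only if every class gets
exactly the delay it would get under processor sharing (Lemma \ref{fair}). So
the theorem applies, for instance, to all preemptive priority nodes with two or
more levels, and to all FIFO nodes with two different mean service times.

Conversely, networks of quasi-reversible nodes obey PH at every subcritical
load (Theorem \ref{qr}). We then show that the necessary and the sufficient
conditions meet in each of the following families (Theorem \ref{class}).

\begin{center}
\begin{tabular}{l|l}
Family of disciplines & PH always holds only for\\\hline
one server, one customer served at a time & preemptive LIFO\\
one server, all customers served at once & processor sharing\\
one server, types ignored & stacks of shared blocks\\
any total speed, order ignored & balanced allocations
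\end{tabular}
\end{center}

\noindent The disciplines on the right are all of product form. Thus, in these
families, either the stationary queue lengths are exactly independent in every
subcritical network of every size, or they fail to be asymptotically
independent in some network with arbitrarily low load.

The mechanism is that a non-reciprocal node \emph{amplifies} a slow modulation
of its inflow, provided the classes are modulated with suitable phases. We put
many such nodes in series and return a small part of the output to the input
through a narrow band-pass filter, itself made of queues. The loop then
oscillates.

Several ideas are borrowed. Relation (\ref{rec}) is a queueing analog of the
Onsager relations, which T\'oth and Valk\'o \cite{TV} and Grosskinsky and Spohn
\cite{GS} derive for particle systems with product stationary measures. We
analyze the loop by Krylov--Bogoliubov averaging, and pass to the stationary
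measures by comparing exit costs, as in \cite{FW}. The product form for
quasi-reversible nodes is classical \cite{Ke}, and Theorem \ref{qr} uses the
familiar relative entropy method; see \cite{B2,Ti,BDFR}. The classification uses
light traffic expansions in the spirit of \cite{ReS}. The balance condition is
the one which characterizes insensitivity in \cite{BP}.

Sections 2 and 3 describe the model. Section 4 treats one node with low inflow.
The main theorem is stated and proved in Section 5. Section 6 deals with
quasi-reversible nodes, and Section 7 contains the classification.

\section{Basic network}

\subsection{Disciplines and nodes}

A \emph{discipline} $\gamma$ consists of a finite set of types and of numbers
$\gamma(c,l)\geq0$, given for every non-empty word $c=(c_1,\dots,c_n)$ of types
and every $1\leq l\leq n$. The word lists the customers from the oldest to the
newest, and $\gamma(c,l)$ is the speed at which the $l$-th one is served. As in
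\cite{RSV4}, the total speed $\sum_l\gamma(c,l)$ lies between two positive
constants. If it is identically $1$, we speak of a \emph{single-server}
discipline.

A \emph{node} is a discipline together with a finite set $J$ of classes. Each
class $j$ has a type and an exponential service requirement with mean
$m_j=1/\kappa_j$. The state of the node is a word $x$ of classes, with length
$|x|$ and word of types $c(x)$. Its $l$-th customer leaves at rate
\[
r(x,l)=\kappa_{x_l}\gamma(c(x),l),\qquad\text{and we put}\quad r(x)=\sum_lr(x,l).
\]
We write $x\oplus j$ for $x$ with $j$ appended, $x\ominus l$ for $x$ with its
$l$-th letter deleted, and $\ell_j(x)$ for the number of letters $j$ in $x$.
The service and arrival generators act on measures by
\[
\delta_xS=\sum_lr(x,l)(\delta_{x\ominus l}-\delta_x),\qquad
\delta_xA_j=\delta_{x\oplus j}-\delta_x .
\]
Under Poisson inflows of rates $v_j(t)$, the law $\mu_t$ of the queue and the
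outflow rates $b_j(t)$ satisfy
\begin{equation}
\dot\mu_t=\mu_t\Big(S+\sum_jv_j(t)A_j\Big),\qquad
b_j(t)=\sum_x\mu_t(x)\sum_{l:x_l=j}r(x,l). \label{node}
\end{equation}

\subsection{Routing}

The basic network $G$ is a finite set of nodes $s$ with disjoint sets of
classes $J_s$. Customers of class $j$ come from the outside in a Poisson flow
of constant rate $\alpha_j$. After service, a customer of class $i$ takes class
$j$ with probability $p_{ij}$, and leaves with the remaining probability. The
matrix $P=(p_{ij})$ has spectral radius less than $1$. We assume that the
solution of the traffic equation $\lambda=\alpha+\lambda P$ is positive.

The \emph{load} of the node $s$ is $\sum_{j\in J_s}\lambda_jm_j$. The network
is \emph{subcritical} if each node, fed by Poisson flows of rates $\lambda_j$,
is positive recurrent. We then denote its stationary law by $\pi^s$ and put
$\pi=(\pi^s)$.

\section{Mean-field networks and the non-linear Markov process}

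The network $G_M$ has $M$ copies of each node. A customer who takes a class
$j\in J_s$ joins a uniformly chosen copy of $s$, and the total external rate of
class $j$ is $M\alpha_j$. We regard $G_M$ as a Markov chain on the states
accessible from the empty one. It is irreducible. Let
$\mu_t^M=(\mu_t^{M,s})$ be the empirical laws of the queues at the copies of
the nodes.

The limit $M\to\infty$ is the \emph{non-linear Markov process} (NLMP). It is
given by the equations (\ref{node}) for all nodes, closed by
\[
v_j(t)=\alpha_j+\sum_ib_i(t)p_{ij}.
\]
We write it as $\dot\mu=F(\mu)$, $\mu=(\mu^s)$. All rates are bounded, so $F$
is Lipschitz in the $\ell^1$ norm $\|\cdot\|_1$ and the initial value problem
has a unique solution. For a subcritical network, PH consists of two claims.

\begin{description}
\item[(PH1)] From every initial state with finite mean queue lengths the NLMP
converges to $\pi$.

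\item[(PH2)] The networks $G_M$ are positive recurrent. As $M\to\infty$, the
stationary lengths of any fixed finite set of queues become independent, with
the laws prescribed by $\pi$.
\end{description}

\section{Nodes with low inflows}

\subsection{Response of a single node}

Put $\|\nu\|=\sum_x2^{|x|}|\nu(x)|$. A probability solution, for a node or for
a network, is called \emph{eternal} if it is defined for all real $t$ and its
mean queue lengths are bounded on each half-line $(-\infty,t]$. For a kernel
$h$ on $[0,\infty)$ we write $\hat h(\omega)=\int h(s)e^{-i\omega s}ds$.

\begin{lemma}
\label{single} Let $r(x)\geq d>0$ for all $x\neq\varnothing$. Let $\mathcal B$
be the ball of functions $v:\mathbb R\to\mathbb R^J$ with
$\operatorname{ess\,sup}_t\sum_j|v_j(t)|<d/24$.

(a) If $\sum_j|v_j|\leq d/24$ on $[0,t]$, then two solutions of (\ref{node})
with equal total mass satisfy
$\|\mu_t-\mu_t'\|\leq2e^{-dt/4}\|\mu_0-\mu_0'\|$.

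(b) Every non-negative $v\in\mathcal B$ drives exactly one eternal solution.
It is given by a power series in $v$, which converges on $\mathcal B$ in the
norm $\sup_t\|\mu_t\|$. It depends on $v$ causally.

(c) For constant $v=\lambda$ this solution is the stationary law
$\pi_\lambda$. Put $L_j(\lambda)=\langle\pi_\lambda,\ell_j\rangle$. The
derivative of the map $v\mapsto b$ at $\lambda$ is the convolution with an
exponentially decaying kernel $(h_{jk})$, and
\begin{equation}
\hat h_{jk}(\omega)=\delta_{jk}-i\omega\,\partial_kL_j(\lambda)+O(\omega^2).
\label{resp}
\end{equation}
\end{lemma}

\begin{proof}
The function $V(x)=2^{|x|}\mathbf 1_{x\neq\varnothing}$ satisfies
$SV\leq-\frac d2V$. A measure $\nu$ of total mass zero equals
$\sum_{x\neq\varnothing}\nu(x)(\delta_x-\delta_\varnothing)$, so
$\|\nu e^{tS}\|\leq2e^{-dt/2}\|\nu\|$. The operators $A_j$ have norm at most
$3$ and produce measures of mass zero. Duhamel's formula and Gronwall's
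inequality give (a).

For $v\in\mathcal B$ the integral operator in
\begin{equation}
\mu_t=\delta_\varnothing+\int_{-\infty}^t\sum_jv_j(s)\,\mu_sA_je^{(t-s)S}\,ds
\label{series}
\end{equation}
has norm at most $1/2$, so iteration gives the power series. By (a), its sum is
the limit of the solutions started empty at times $t_0\to-\infty$. Hence it
consists of probability measures when $v\geq0$. Any eternal solution is, at all
early times $t_0$, within $\ell^1$ distance $O(1/n)$ of a law carried by words
of length at most $n$. The linear evolution does not increase $\ell^1$
distances. Applying (a), and letting $t_0\to-\infty$ and then $n\to\infty$, we
get uniqueness.

Let $Q=S+\sum_k\lambda_kA_k$. The derivative of $\mu_t$ at $\lambda$ in the
direction $u$ is $\int_0^\infty\sum_ku_k(t-s)\pi_\lambda A_ke^{sQ}ds$, and this
kernel decays exponentially by (a). So the response of
$\langle\mu_t,\ell_j\rangle$ to $u_k=e^{i\omega t}$ is
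$(\partial_kL_j+O(\omega))e^{i\omega t}$. Now (\ref{resp}) follows from
$\frac d{dt}\langle\mu_t,\ell_j\rangle=v_j-b_j$.
\end{proof}

\subsection{Reciprocity}

By Little's formula $T_j=L_j/\lambda_j$. This function is analytic near $0$,
because $L_j$ vanishes when $\lambda_j=0$. The node is reciprocal if
(\ref{rec}) holds near $0$. Otherwise (\ref{rec}) fails at arbitrarily small
positive vectors $\lambda$.

\begin{lemma}
\label{fair} A single-server node is reciprocal if and only if
$T_j=m_j/(1-\rho)$ for all $j$ and all small $\lambda$, where
$\rho=\sum_j\lambda_jm_j$.
\end{lemma}

\begin{proof}
Reciprocity means that $T_j=\partial_j\Phi$ for an analytic $\Phi$ with
$\Phi(0)=0$. The mean workload $\sum_jm_jL_j$ does not depend on the
discipline, and the Pollaczek--Khinchine formula gives
\[
\sum_jm_j\lambda_j\partial_j\Phi=\frac{\sum_j\lambda_jm_j^2}{1-\rho}.
\]
The operator on the left multiplies each non-constant monomial by a positive
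number. So $\Phi=-\log(1-\rho)$ is the only solution. The converse is clear.
\end{proof}

Under FIFO the difference $T_j-m_j$ is the same for all classes, so a FIFO node
is reciprocal only if all its means are equal. Under preemptive priorities the
delay of the top class does not depend on the lower flows, so reciprocity
fails.

\section{Violation of the Poisson Hypothesis}

\subsection{The main Theorem}

\begin{theorem}
\label{main} Let $\mathcal N$ be a non-reciprocal node and let
$\varepsilon>0$. There is a subcritical network $G$, made of copies of
$\mathcal N$ and of single-class nodes with the same discipline, with the
following properties.

\begin{enumerate}
\item All loads are less than $\varepsilon$. Every $G_M$ is positive recurrent,
and the stationary mean queue lengths are bounded uniformly in $M$.

\item The NLMP has a trajectory with bounded mean queue lengths which has no
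limit as $t\to\infty$.

\item There is a single-class node such that the stationary queues $x^1,x^2$ at
two of its copies in $G_M$ satisfy
\[
\liminf_{M\to\infty}\operatorname{Cov}\big(r(x^1),r(x^2)\big)>0 .
\]
\end{enumerate}
\end{theorem}

At a single-class node $r(x)$ is a bounded function of the queue length. So
both (PH1) and (PH2) fail.

We fix some notation for the proof. Let $d>0$ be a lower bound for $r(x)$,
$x\neq\varnothing$, at the node $\mathcal N$, and let $m^*$ be its largest
mean. Choose a positive vector $\lambda$ at which (\ref{rec}) fails, so small
that
\[
\Lambda=\sum_j\lambda_j<\min(d/100,\ \varepsilon/m^*).
\]
Every node that we use will have the discipline of $\mathcal N$, rates
$r(x)\geq d$ for $x\neq\varnothing$, means at most $m^*$, and equilibrium flow
at most $\Lambda$. So $G$ will be subcritical, with loads less than
$\varepsilon$.

A \emph{channel} is a network whose nodes can be ordered so that customers
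always move to a later node. It has one inflow, which is divided among the
classes in fixed proportions, and one outflow, formed by all the customers who
leave. Its \emph{transfer map} takes the inflow rate to the outflow rate of the
eternal solution. By Lemma \ref{single}, applied node by node, this map is
analytic in the supremum norm near the constant $\Lambda$. Its derivative at
$\Lambda$ is the convolution with an exponentially decaying kernel.

\subsection{Delay lines}

\begin{lemma}
\label{line} Let $K$ be a probability density on $[0,\infty)$ and let $\eta>0$.
There is a channel of single-class nodes whose transfer map $\Phi$ is defined
for $\|v\|_\infty<2\Lambda$ and satisfies there
\[
\|\Phi'(v)u-K*u\|_\infty\leq\eta\|u\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $K_R$ be the mixture of the Erlang densities with $n$ phases of rate $R$,
taken with weights $\int_{(n-1)/R}^{n/R}K$. Then $K_R\to K$ in $L^1$ as
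$R\to\infty$. Indeed, for continuous compactly supported $K$ this follows from
pointwise convergence and Scheff\'e's lemma, and $K\mapsto K_R$ is a
contraction of $L^1$. So it suffices to imitate a finite mixture of such
densities, with $R$ large. This is a finite system of parallel chains of
exponential delays.

Take a single-class node in which a lone customer leaves at rate $R$, and let
$\Phi_0$ be its transfer map. By (\ref{series}), $\Phi_0'(0)$ is the
convolution with $Re^{-Rt}$. Replace each exponential delay by $k$ such nodes
in parallel, sharing the flow equally. Their transfer map is
$v\mapsto k\Phi_0(v/k)$. Its derivative $\Phi_0'(v/k)$ tends to $\Phi_0'(0)$ in
operator norm as $k\to\infty$, uniformly on bounded sets. The chain rule
finishes the proof.
\end{proof}

We call such a channel a \emph{line} with kernel $K$ and accuracy $\eta$.

\subsection{The amplifier}

Fix a single-class node, called the \emph{collector}, and let
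$\bar r>\Lambda$ be the supremum of its rates $r(x)$.

\begin{lemma}
\label{gain} There are $\omega>0$ and a channel, whose outflow is that of the
collector, such that the kernel $h$ of its derivative at $\Lambda$ satisfies
$|\hat h(\omega)|\geq16\bar r/\Lambda$.
\end{lemma}

\begin{proof}
We first build one stage. Split the inflow in the proportions
$\lambda_k/\Lambda$. Send the $k$-th part through a line and then into
$\mathcal N$ as class $k$. Send the class $j$ output of $\mathcal N$ through
another line, and merge all outputs.

For a given $\omega>0$ and given phases $\chi_j$, Lemma \ref{line} lets us make
the Fourier multipliers of these lines at $\omega$ as close as we like to
$e^{-i\chi_k}$ and $e^{i\chi_j}$: we concentrate each kernel near a suitable
point. By (\ref{resp}), the multiplier of the stage is then as close as we like
to $g_1=\Lambda^{-1}\sum_{j,k}e^{i(\chi_j-\chi_k)}\hat h_{jk}(\omega)\lambda_k$,
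and
\[
\re g_1=1+\frac\omega\Lambda\sum_{j<k}\lambda_j\lambda_k
(\partial_kT_j-\partial_jT_k)\sin(\chi_j-\chi_k)+O(\omega^2).
\]
The sum is an odd function of $\chi$. It is not identically zero, since
(\ref{rec}) fails at $\lambda$. Choose $\chi$ to make it positive. Then choose
$\omega$ so small that $\re g_1>1$ and the multiplier of the collector is not
zero. Then choose the lines so that the multiplier of the stage has modulus
greater than $1$. Sufficiently many stages in series, followed by the
collector, give the required channel.
\end{proof}

We call this channel the \emph{amplifier}. Denote its inflow by
$\Lambda+u(t)$ and its outflow by $\Lambda+y(t)$, so that $|y|\leq\bar r$. Let
$q(t)$ be the mean number of customers in it, minus the equilibrium value. Put
$U(t)=\sup_{s\leq t}|u(s)|$.

\begin{lemma}
\label{amp} There is a constant $C$ such that every eternal solution of the
amplifier with $|u|\leq\Lambda$ satisfies
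\begin{equation}
|y(t)|+|q(t)|\leq CU(t),\qquad|y(t)-h*u(t)|\leq CU(t)^2. \label{A1}
\end{equation}
Moreover, for every small $\xi>0$ there is $T(\xi)$ such that, for all these
solutions,
\begin{equation}
|u|\leq4\xi\ \text{ on }[t-T(\xi),t]\quad\Longrightarrow\quad
|y(t)-h*u(t)|\leq C\xi^2. \label{A2}
\end{equation}
\end{lemma}

\begin{proof}
We first show that the norms $\|\mu_t^s\|$ are bounded by a constant which does
not depend on the solution. Suppose this is known for the nodes preceding $s$.
A customer visits $s$ at most once, so the total inflow $v$ of $s$ satisfies
$\int_{t_1}^{t_2}v\leq2\Lambda(t_2-t_1)+C$, where $C$ bounds the content of the
preceding nodes. A sub-probability solution $\nu$ of (\ref{node}) with finite
norm satisfies
\[
\tfrac d{dt}\|\nu_t\|\leq(v(t)-d/2)\|\nu_t\|+d/2 .
\]
Start $\nu$ at time $t_0$ from the restriction of $\mu^s_{t_0}$ to words of
length at most $n$. Let $t_0\to-\infty$ and then $n\to\infty$. Since
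$2\Lambda<d/2$, Fatou's lemma gives the bound for $s$.

For small $U(t)$, (\ref{A1}) follows from analyticity and causality. For the
other values it follows from the bound just proved.

For (\ref{A2}), compare with the solution driven by
$\tilde u=u\mathbf 1_{[t-T,t]}$. If $\xi$ is small, the inflow of each node in
that solution is at most $2\Lambda$, and $\tilde y=h*\tilde u+O(\xi^2)$. Let
$T\to\infty$, and let $T'$ be a fixed fraction of $T$. Suppose the inflows of
some node in the two solutions differ by $o(1)$ on $[t-T',t]$. Then Lemma
\ref{single}(a) and Duhamel's formula apply on this interval. As the norms are
bounded, the states and outflows of the node differ by $o(1)$ on $[t-T'/2,t]$.
Going through the nodes in order, we get $y(t)=\tilde y(t)+o(1)$, uniformly in
the solution. Finally, $h*(u-\tilde u)(t)=o(1)$.
\end{proof}

\subsection{Closing the loop}

Put
\[
\tau=2\pi/\omega,\qquad\theta=4/|\hat h(\omega)|\leq\Lambda/(4\bar r),
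\]
and choose $\varphi$ so that $\theta e^{i\varphi}\hat h(\omega)=4$. Let
$\beta>0$ be small. The \emph{filter} is a line with accuracy $\beta$ and
kernel
\[
K(s)=Z^{-1}\beta e^{-\beta s}\big(1+\cos(\omega s+\varphi)\big),
\]
where $Z=1+O(\beta)$ is the normalizing constant.

We can now define $G$. External customers enter the amplifier at rate
$\alpha=(1-\theta)\Lambda$. After the collector, a customer leaves with
probability $1-\theta$. With probability $\theta$ it passes through the filter
and enters the amplifier again. The equilibrium flow through the amplifier is
$\Lambda$.

We measure the oscillation by the complex amplitude
\begin{equation}
a(t)=\beta\int_0^\infty e^{(i\omega-\beta)s}y(t-s)\,ds . \label{a}
\end{equation}
We also need a slightly \emph{forced} network, in which the external rate is
$\alpha+f(t)$, where
\[
f(t)=\theta\delta\,(1-e^{-\beta t})^+\cos(\omega t+\varphi),\qquad
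0\leq\delta\leq\Lambda .
\]

\begin{lemma}
\label{loop} One can choose $\xi>0$ and $\beta>0$ so that the following holds.

(a) For an eternal solution of the NLMP, $|a(t)|\geq\xi$ implies
$|a(t+\tau)|>\xi$.

(b) If an eternal solution has $|a(n\tau)|\leq\xi$ for all $n\in\mathbb Z$,
then it equals $\pi$.

(c) Let $0<\delta\leq\xi$. The forced solution which equals $\pi$ for $t\leq0$
satisfies $|a(n\tau)|>2\xi$ for some positive integer $n=n(\delta)$, and
$n(\delta)=O(\log(1/\delta))$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Until the choice of $\beta$, constants in $O(\cdot)$ depend on the amplifier
only. Consider an eternal solution, forced or not. The inflow
$\theta(\Lambda+y)$ of the filter lies in $[0,\Lambda/4]$. So Lemma \ref{line}
applies, and it gives $|u|\leq\Lambda$. Hence Lemma \ref{amp} applies too. Put
\[
W(t)=U(t)+\delta,\qquad z(t)=a(t)+\delta(1-e^{-\beta t})^+e^{i\omega t}.
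\]
Then $y,q,z=O(W)$, and
\begin{equation}
\dot z=(i\omega-\beta)z+\beta y+\beta\delta e^{i\omega t}\mathbf 1_{t\geq0},
\qquad\text{so}\quad\tfrac d{dt}\big(e^{-i\omega t}z\big)=O(\beta W).
\label{z}
\end{equation}

\emph{The inflow is almost harmonic.} Write
$Hy(t)=\beta\int_0^\infty e^{-\beta s}y(t-s)ds$. By Lemma \ref{line} and
causality,
\[
u=\theta Hy+\theta\re(e^{i\varphi}z)+O(\beta W).
\]
Integration by parts gives $H\dot q=\beta(q-Hq)$, and the same for $z$. Since
$\dot q=u-y$, we get $Hy=Hu+O(\beta W)$. Applying $H$ to the equation for $z$,
we get $Hz=O(\beta W)$. Therefore $Hy=\theta H(Hy)+O(\beta W)$. As
$\theta\leq1/4$, taking suprema over the past shows that $Hy=O(\beta W)$. Thus
\begin{equation}
u(t)=\theta\re\big(e^{i\varphi}z(t)\big)+O(\beta W(t)). \label{u}
\end{equation}

\emph{The change over one period.} By (\ref{z}) and (\ref{u}), for all
$s\leq\tau$,
\[
u(t+s)=\theta\re\big(e^{i\varphi}z(t)e^{i\omega s}\big)
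+O\big(\beta(1+|s|)W(t+\tau)\big).
\]
Since $h$ decays exponentially, for $0\leq s\leq\tau$ we get
\[
h*u(t+s)=4\re\big(z(t)e^{i\omega s}\big)+O(\beta W(t+\tau)).
\]
Let $R(t)=\sup_{[t,t+\tau]}|y-h*u|$. Integrate the derivative of
$e^{-i\omega s}z(t+s)$ over $0\leq s\leq\tau$. The term $-\beta z$ in (\ref{z})
contributes $-\beta\tau z(t)$, and the term $\beta y$ contributes
$2\beta\tau z(t)$, up to the errors. So, if $t\geq0$ or $\delta=0$,
\begin{equation}
z(t+\tau)=(1+\beta\tau)z(t)+\beta\tau\delta e^{i\omega t}
+O\big(\beta^2W(t+\tau)+\beta R(t)\big). \label{step}
\end{equation}
We now choose $\xi$ small, and then $\beta$ small in terms of $\xi$ and
$T(\xi)$.

(a) Here $z=a$ and $W\leq\Lambda$, so $|a|$ changes at speed $O(\beta)$. This
settles the case $|a(t)|\geq2\xi$. If $\xi\leq|a(t)|\leq2\xi$, then (\ref{u})
gives $|u|\leq4\xi$ on $[t-T(\xi),t+\tau]$. By (\ref{A2}) and (\ref{step}),
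\[
|a(t+\tau)|\geq(1+\beta\tau)\xi-O(\beta^2+\beta\xi^2)>\xi .
\]

For (b) and (c), put $B_n=\delta+\sup_{k\leq n}|z(k\tau)|$. By (\ref{z}) and
(\ref{u}), $W((n+1)\tau)\leq4B_n$. By (\ref{A1}), $R(n\tau)=O(B_n^2)$. Hence
the error in (\ref{step}) at $t=n\tau$ is at most $\beta\tau B_n/10$ whenever
$B_n\leq12\xi$.

(b) Let $B=\sup_n|a(n\tau)|$. Taking suprema in (\ref{step}) gives
$B\geq(1+\beta\tau)B-\beta\tau B/10$. So $B=0$. Then $u=y=0$, and the solution
is $\pi$ by the uniqueness in Lemma \ref{single}.

(c) Put $\zeta_n=z(n\tau)+\delta$. Then $\zeta_0=\delta$, and
$\zeta_{n+1}$ equals $(1+\beta\tau)\zeta_n$ up to the same error. If
$|\zeta_0|\leq\dots\leq|\zeta_n|\leq4\xi$, then $B_n\leq3|\zeta_n|$, so
$|\zeta_{n+1}|\geq(1+\beta\tau/2)|\zeta_n|$. Thus $|\zeta_n|$ grows
geometrically until it exceeds $4\xi$. At that moment
$|a(n\tau)|\geq|\zeta_n|-2\delta>2\xi$.
\end{proof}

The network $G$ is now fixed, and constants may depend on it.

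\subsection{Bounds for the finite networks}

\begin{lemma}
\label{stable} Every $G_M$ is positive recurrent. There are $\vartheta,C>0$
such that the stationary total number $N$ of customers satisfies
$\E e^{\vartheta N}\leq e^{CM}$ for all $M$.
\end{lemma}

\begin{proof}
Order the nodes with the filter first and the amplifier after it. Call an
\emph{entry} an external arrival or a return from the collector to the filter.
Entries have intensity at most $M(\alpha+\theta\bar r)\leq2\Lambda M$. Between
its entries a customer only moves forward.

Let the network be empty at times $t\leq0$, and let $N_s(t)$ be the number of
customers at all copies of $s$. We prove by induction on $s$ that
$\sup_t\E e^{\vartheta N_s(t)}\leq e^{CM}$ for some $\vartheta,C$. Let $Y(t)$
be the total content of the nodes preceding $s$. By the induction hypothesis
and H\"older's inequality, we can choose $\vartheta\leq1/8$ with
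$\sup_t\E e^{8\vartheta Y(t)}\leq e^{CM}$.

Attach independent Poisson clocks of rate $d$ to the copies of $s$. Since
$r(x)\geq d$, we may arrange that each ring causes a departure if the copy is
not empty. Fix $t$. In the interval $(t-n,t]$, let $D_m(n)$ count the rings at
the copy $m$, let $X_m(n)$ count the arrivals to it, and let $E(n)$ count all
entries. Then $X(n):=\sum_mX_m(n)\leq E(n)+Y(t-n)$. Looking at the last time at
which each copy was empty, we get
\begin{equation}
e^{\vartheta N_s(t)}\leq\sum_{n_1,\dots,n_M\geq1}
\exp\Big(\vartheta\sum_m\big[X_m(n_m)-D_m(n_m-1)\big]\Big). \label{loynes}
\end{equation}

Fix $(n_m)$. Let $\bar X,\bar E,\bar Y$ be the averages over $m$ of $X(n_m)$,
$E(n_m)$, $Y(t-n_m)$. The exponent in (\ref{loynes}) is at most
\[
\vartheta\Big[\sum_mX_m(n_m)-2\bar X\Big]+2\vartheta\bar E+2\vartheta\bar Y
-\vartheta\sum_mD_m(n_m-1).
\]
We apply H\"older's inequality with exponent $4$ to these four terms. Let
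$p(t')$ be the fraction of $m$ with $t-n_m<t'$.

An arrival at time $t'$ chooses its copy uniformly. So it multiplies the first
factor by a variable with conditional mean
$(1+p(e^{4\vartheta}-1))e^{-8\vartheta p}\leq1$, and this factor has
expectation at most $1$. An entry at time $t'$ adds $p(t')$ to $\bar E$, so
\[
\E e^{8\vartheta\bar E}\leq
\exp\Big(2\Lambda M\int_{-\infty}^t(e^{8\vartheta p(t')}-1)\,dt'\Big)
\leq\exp\Big(32\vartheta\Lambda\sum_mn_m\Big).
\]
By convexity, $\E e^{8\vartheta\bar Y}\leq e^{CM}$. The last factor has
expectation at most $\exp(-2\vartheta d\sum_m(n_m-1))$.

So the term of (\ref{loynes}) has expectation at most
$e^{C'M}\prod_me^{-\vartheta(d/2-8\Lambda)n_m}$. Since $d>16\Lambda$, the sum
is at most $e^{C''M}$, which completes the induction. In particular the laws of
the chain at different times are tight, so it is positive recurrent. The bound
passes to the stationary law by Fatou's lemma.
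\end{proof}

From now on $\mu^M_t$, $t\in\mathbb R$, is the stationary process. Call an
event \emph{negligible} if its probability is $O(e^{-cM})$ for some $c>0$. The
set
\[
\mathcal K=\Big\{\mu:\ \sum_s\sum_x|x|\mu^s(x)\leq\sigma\Big\}
\]
is compact in $\ell^1$. Apply Lemma \ref{stable} at integer times, and bound
the growth between them by the external arrivals. This lets us fix $\sigma$ so
that leaving $\mathcal K$ during any given bounded interval is negligible.

Give the space of paths the topology of locally uniform $\ell^1$ convergence.
The set $\mathcal E$ of eternal solutions of the NLMP with values in
$\mathcal K$ is compact, by the Arzel\`a--Ascoli theorem.

\begin{lemma}
\label{ld} If a closed set $\Gamma$ of paths does not meet $\mathcal E$, then
the event $\mu^M\in\Gamma$ is negligible.
\end{lemma}

\begin{proof}
Call a path $T$-good if on $[-T,T]$ it stays in $\mathcal K$ and
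\begin{equation}
\Big\|\mu_t-\mu_{-T}-\int_{-T}^tF(\mu_s)\,ds\Big\|_1\leq1/T . \label{mart}
\end{equation}
A sequence of $T$-good paths with $T\to\infty$ has a subsequence converging to
an element of $\mathcal E$. So for some $T$ no path in $\Gamma$ is $T$-good.

For the path $\mu^M$, each coordinate of the expression in (\ref{mart}) is a
martingale. Its jumps are $O(1/M)$ and occur at rate $O(M)$. By the exponential
martingale inequality, any fixed deviation of it is negligible. We use this for
the finitely many words of length at most $n$. While the path is in
$\mathcal K$, the longer words contribute $O((1+T)/n)$ in total. Taking $n$
large, we see that $\mu^M$ is $T$-good outside a negligible event.
\end{proof}

\subsection{Proof of the main Theorem}

Claim 1 follows from Lemma \ref{stable}. For the stationary $G_M$ put
\[
y^M(t)=\frac1M\sum_{m=1}^Mr(x^m(t))-\Lambda,
\]
where $x^m$ are the queues at the copies of the collector. Define $a^M$ from
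$y^M$ by (\ref{a}). For each $t$, it is a continuous function of the path. We
will show that
\begin{equation}
\text{the event }|a^M(0)|\leq\xi\text{ is negligible.} \label{osc}
\end{equation}

\emph{Crossings of the level $\xi$ are rare.} By Lemmas \ref{loop}(a) and
\ref{ld}, the event $|a^M(0)|\geq\xi\geq|a^M(\tau)|$ is negligible. By
stationarity, crossings up and down are equally likely. So for some $c_0>0$
\begin{equation}
\begin{split}
&\Prob\big(|a^M(0)|\leq\xi<|a^M(\tau)|\big)\\
&\qquad=\Prob\big(|a^M(0)|>\xi\geq|a^M(\tau)|\big)\leq Ce^{-c_0M}.
\end{split}
\label{cross}
\end{equation}

\emph{The network is rarely near $\pi$.} By Lemma \ref{loop}(c) we can choose
$\delta$ so small that, with $n=n(\delta)$,
\[
I:=\frac1\alpha\int_0^{n\tau}f(t)^2dt<c_0/4 .
\]
Let $y$ be the output of the corresponding forced solution. Choose $t_0<0$ with
$\bar re^{\beta t_0}<\xi/4$. Let $\mathcal A$ be the event that
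$|y^M-y|\leq\xi/4$ on $[t_0,n\tau]$. On $\mathcal A$ we have
$|a^M(0)|\leq\xi<|a^M(n\tau)|$, whatever happened before $t_0$. Hence
$\Prob(\mathcal A)\leq nCe^{-c_0M}$, by (\ref{cross}).

Now start the \emph{forced} finite network at time $t_0$ from a state in
$\mathcal K$. Its content on $[t_0,n\tau]$ is at most the initial content plus
the external arrivals. So the martingale estimate of Lemma \ref{ld} applies to
it. By Gronwall's inequality there is an open neighborhood $\mathcal U$ of
$\pi$ with the following property: for large $M$, from any initial state in
$\mathcal K\cap\mathcal U$, the forced network realizes $\mathcal A$ with
probability at least $1/2$.

The forced and unforced laws on $[t_0,n\tau]$ differ only in the rate of the
external Poisson flow. So the relative entropy of the first with respect to the
second is at most $M\int[(\alpha+f)\log(1+f/\alpha)-f]\,dt\leq MI$. By the
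entropy inequality, the unforced network, started from the same state, realizes
$\mathcal A$ with probability at least $\frac14e^{-2MI}$. Therefore
\[
\Prob(\mu^M_{t_0}\in\mathcal K\cap\mathcal U)\leq4nCe^{-c_0M/2},
\]
and the event $\mu_0^M\in\mathcal U$ is negligible.

\emph{Proof of (\ref{osc}).} The closed sets
\[
\Gamma_k=\{\mu_0\notin\mathcal U,\ \ |a(l\tau)|\leq\xi\text{ for }|l|\leq k\}
\]
decrease. By Lemma \ref{loop}(b) their intersection does not meet
$\mathcal E$. By compactness some $\Gamma_k$ does not meet $\mathcal E$, so it
is negligible. If $|a^M(0)|\leq\xi$, then either $\mu^M\in\Gamma_k$, or
$\mu^M_0\in\mathcal U$, or one of $2k$ crossings takes place. This proves
(\ref{osc}).

\emph{Claim 2.} By (\ref{osc}) and Lemma \ref{ld}, some solution in
$\mathcal E$ has $|a(0)|\geq\xi$. By Lemma \ref{loop}(a) it has
$|a(n\tau)|>\xi$ for all $n\geq1$. Suppose it had a limit. Its mean queue
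lengths are bounded, so the limiting flows would solve the traffic equation.
Then $y(t)$ and $a(t)$ would tend to $0$, a contradiction.

\emph{Claim 3.} The stationary mean flows solve the traffic equation, so
$\E y^M(0)=0$. By Jensen's inequality and stationarity,
$\E|a^M(0)|^2\leq\operatorname{Var}y^M(0)$. By exchangeability,
$\operatorname{Var}y^M(0)=\operatorname{Cov}(r(x^1),r(x^2))+O(1/M)$. So
(\ref{osc}) shows that the lower limit of the covariance is at least $\xi^2$.
\ \rule{0.5em}{0.5em}

\section{Quasi-reversible nodes}

Some disciplines do not need the whole word $x$. A \emph{description} of a node
is a quotient of its state space on which the counts $\ell_j$, the maps
$y\mapsto y\oplus j$, and the total rates $r_j(x,y)$ of class $j$ departures
leading from $x$ to $y$ are well defined. The equations (\ref{node}) pass to
such a quotient. The node is \emph{quasi-reversible} at $\lambda$ if, in some
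description, its stationary law satisfies
\begin{equation}
\sum_x\pi(x)r_j(x,y)=\lambda_j\pi(y)\qquad\text{for all }y,j. \label{Q1}
\end{equation}
Subtracting this from the stationarity equations gives
\begin{equation}
\sum_{(y,j):\,y\oplus j=x}\lambda_j\pi(y)=\pi(x)r(x). \label{Q2}
\end{equation}
Single-class nodes and FIFO nodes with equal means are examples.

\begin{theorem}
\label{qr} A subcritical network whose nodes are quasi-reversible at their
equilibrium flows satisfies (PH1) and (PH2).
\end{theorem}

\begin{proof}
We work with the descriptions. By (\ref{Q1}) and (\ref{Q2}), the product of the
laws $\pi^s$ over all queues is stationary for $G_M$. This is the classical
product form theorem for open networks of quasi-reversible queues
\cite[Chapter 3]{Ke}. It gives (PH2), with exact independence for each $M$.

For (PH1), put $f=\mu/\pi$ at each node, $w_j=v_j/\lambda_j$ and
$z_j=b_j/\lambda_j$. Summing over all nodes, define
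\[
\mathcal H=\sum_x\mu(x)\log f(x),\qquad
\mathcal I=\sum_{j,y}\lambda_j\pi(y)
\Big(\sqrt{f(y\oplus j)}-\sqrt{w_jf(y)}\Big)^2.
\]
By (\ref{Q2}), $\pi(x)\geq c^{1+|x|}$ for some $c>0$. So $\mathcal H(\mu_0)$ is
bounded in terms of the mean queue lengths.

Suppose first that $\mu_0$ has a lower bound of the same form. Since
$\mu_t\geq e^{-Ct}\mu_0$, we have $|\log f(x)|=O(1+|x|)$ on bounded time
intervals. This justifies differentiation term by term:
\begin{align*}
\dot{\mathcal H}={}&\sum_{j,y}\lambda_j\pi(y)w_jf(y)\log\frac{f(y\oplus j)}{f(y)}\\
&+\sum_{j,x,y}\pi(x)r_j(x,y)f(x)\log\frac{f(y)}{f(x)}.
\end{align*}
Use the inequality $p\log(q/p)\leq q-p-(\sqrt p-\sqrt q)^2$. In the first sum
take $(p,q)=(w_jf(y),f(y\oplus j))$, and in the second take
$(p,q)=(f(x),z_jf(y))$. With (\ref{Q1}) and (\ref{Q2}) this gives
\begin{align*}
\dot{\mathcal H}+\mathcal I&\leq\sum_j\big(v_j\log w_j-v_j+b_j-b_j\log z_j\big)\\
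&=\sum_j\lambda_j\big(\phi(w_j)-\phi(z_j)\big),
\end{align*}
where $\phi(w)=w\log w-w+1\geq0$. We have
$\lambda_jw_j=\alpha_j+\sum_i\lambda_ip_{ij}z_i$ and $\phi(1)=0$. So convexity
gives $\lambda_j\phi(w_j)\leq\sum_i\lambda_ip_{ij}\phi(z_i)$, and hence
$\dot{\mathcal H}+\mathcal I\leq0$.

A general $\mu_0$ is an $\ell^1$ limit of such initial states with bounded
means. By Fatou's lemma we still have $\sup_t\mathcal H(\mu_t)<\infty$ and
$\int_0^\infty\mathcal I\,dt<\infty$. The first bound makes the trajectory
tight. Each term of $\mathcal I$ is uniformly continuous in $t$, so by the
second bound it tends to $0$.

At any limit point, therefore, $f(y\oplus j)=w_jf(y)$, that is,
$f(x)=f(\varnothing)\prod_jw_j^{\ell_j(x)}$. Then (\ref{Q1}) gives $b_j=v_j$.
So $v$ solves the traffic equation, $w_j=1$, and $f=1$.

Thus $v(t)\to\lambda$, and the laws of the full words are tight. For fixed $T$
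it follows that $\|\mu^s_{t+T}-\mu^s_te^{TQ}\|_1\to0$, where
$Q=S+\sum_j\lambda_jA_j$. By tightness and ergodicity,
$\mu^s_te^{TQ}\to\pi^s$ as $T\to\infty$, uniformly in $t$. This proves (PH1).
\end{proof}

\section{Classification of disciplines}

\subsection{Four families}

We consider the following families.

\begin{description}
\item[(F1)] Single-server disciplines with all $\gamma(c,l)\in\{0,1\}$. They
include the protocols of \cite{RSV3}.

\item[(F2)] Single-server disciplines with all $\gamma(c,l)>0$.

\item[(F3)] Single-server disciplines for which $\gamma(c,l)$ depends only on
$|c|$ and $l$.

\item[(F4)] Disciplines for which $\gamma(c,l)$ depends only on $c_l$ and on
the multiset of letters of $c$.
\end{description}

Cut the positions $1,2,\dots$ into consecutive blocks, finite or infinite. The
corresponding \emph{stack} shares the server equally among the customers of the
last occupied block. Blocks of size one give preemptive LIFO, the only stack in
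(F1). One infinite block gives processor sharing, the only stack in (F2). A
discipline is \emph{balanced} if $\gamma(c,l)=\Psi(c\ominus l)/\Psi(c)$ for a
positive function $\Psi$ of multisets, with $\Psi(\varnothing)=1$.

\begin{theorem}
\label{class} For a discipline $\gamma$ in one of the families (F1)--(F4), the
following are equivalent.

\begin{enumerate}
\item Every subcritical network with the discipline $\gamma$ satisfies (PH1)
and (PH2).

\item For some $\varepsilon>0$, every subcritical network with the discipline
$\gamma$ and loads less than $\varepsilon$ satisfies at least one of (PH1),
(PH2).

\item Every node with the discipline $\gamma$ is reciprocal.

\item The discipline $\gamma$ is a stack (for (F1)--(F3)), or is balanced (for
(F4)).
\end{enumerate}
\end{theorem}

Clearly 1 implies 2, and 2 implies 3 by Theorem \ref{main}. Assume 4. Describe
a stack by the class counts in each block $B$, and a balanced node by its class
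counts. The weights
\[
\prod_B|B|!\prod_j\frac{(\lambda_jm_j)^{\ell_j(B)}}{\ell_j(B)!}
\qquad\text{and}\qquad
\Psi(c(x))\prod_j\frac{(\lambda_jm_j)^{\ell_j(x)}}{\ell_j(x)!},
\]
where $|B|$ is the number of customers in $B$, satisfy
$\pi(y\oplus j)r_j(y\oplus j,y)=\lambda_j\pi(y)$. This is (\ref{Q1}), so
Theorem \ref{qr} gives 1. Note also that these weights are monomials in
$\lambda$. Hence $L_j=\lambda_j\partial_j\log Z$, where $Z$ is their sum, and
such nodes are reciprocal.

It remains to derive 4 from 3. We use induction on the length of the words.

\subsection{The light traffic identity}

Words of length one impose no restriction. Let $n\geq2$, and suppose that
$\gamma$ has the required form on words shorter than $n$. Let $\gamma'$ agree
with $\gamma$ on these words, and let it serve only the newest customer, at
speed $1$, in all longer words. Its nodes are reciprocal: the weights above
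remain valid, with a factor $\lambda_jm_j$ for each customer of class $j$ in a
position $n$ or later.

Take $n$ classes, $J=\{1,\dots,n\}$, with arbitrary types and means. For a word
$x$ with distinct letters, let $V_i(x)$ be the mean time until the customer $i$
leaves, if nobody arrives. It is $0$ if $i$ is absent. Define $V_i'$ in the
same way for $\gamma'$. Put
\[
w(x)=\prod_{l<n}\frac1{r(x_1,\dots,x_l)},\qquad
\Delta_i=\sum_xw(x)\big[V_i(x)-V_i'(x)\big],
\]
where $x$ runs over the orderings of $J$.

\begin{lemma}
\label{light} Under condition 3, $\Delta_i$ does not depend on $i$. For a
single-server discipline, $\Delta_i=0$.
\end{lemma}

\begin{proof}
By (\ref{series}), the homogeneous terms of $\pi_\lambda$ satisfy
\[
\pi^{(p)}=\sum_j\lambda_j\int_0^\infty\pi^{(p-1)}A_je^{tS}\,dt .
\]
So $\pi^{(n-1)}$ is carried by words shorter than $n$, and is the same for
$\gamma$ and $\gamma'$. On a word $y$ of length $n-1$ it equals
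$\prod_l\lambda_{y_l}/r(y_1,\dots,y_l)$. Pairing $\pi^{(n)}$ with $\ell_i$, we
find that $\Delta_i$ is the coefficient of $\lambda_1\cdots\lambda_n$ in
$L_i-L_i'$. At a reciprocal node $L_i=\lambda_i\partial_i\Phi$, so this
coefficient does not depend on $i$. In the single-server case $L_i=L_i'$, by
Lemma \ref{fair}.
\end{proof}

Suppose that $\gamma$ ignores the order in words shorter than $n$. Draw an
ordering $x$ with probability proportional to $w(x)$. Let $p_j$ be the
probability that $j$ leaves first under $\gamma$, and let $p_j'$ be the
probability that $x_n=j$. The time until the first departure contributes
equally to all $\Delta_i$. So Lemma \ref{light} gives:
\begin{equation}
\sum_j(p_j-p_j')\,V_i(J\setminus j)\quad\text{does not depend on }i.
\label{star}
\end{equation}

\subsection{Single-server disciplines}

A customer $j$ completes at rate $\kappa_j$ per unit of service. So the mean
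service it receives before $i$ leaves is $m_j$ times the probability that it
has left by then. Hence
\begin{equation}
V_i(x)=m_i+\sum_{j\neq i}m_j\,\Prob_x(j\text{ leaves before }i). \label{V}
\end{equation}
Give the customers independent exponential variables of rates $\kappa_j$. Let
$q(x)$ be the probability that these variables decrease along each block of
$(x_1,\dots,x_{n-1})$. For one block $(y_1,\dots,y_b)$ this probability is
$\prod_l\kappa_{y_l}/(\kappa_{y_1}+\dots+\kappa_{y_l})$. So $w(x)$ is
proportional to $\kappa_{x_n}q(x)$, and Lemma \ref{light} becomes
\begin{equation}
\sum_x\kappa_{x_n}q(x)\big[V_i(x)-V_i'(x)\big]=0 . \label{zero}
\end{equation}

\emph{Step 1: the newest customer is served.} Take $i=1$ and let
$\kappa_1\to\infty$. The terms of (\ref{zero}) with $x_n\neq1$ stay bounded.
The terms with $x_n=1$ are non-negative, since there $V_1'(x)=m_1$. Such a term
tends to infinity if $\gamma(c(x),n)=0$. So $\gamma(c,n)>0$ for all words of
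length $n$. This completes the induction for (F1).

\emph{Step 2: earlier blocks are not served.} Consider (F3), and write
$\gamma_1,\dots,\gamma_n$ for the speeds in a word of length $n$. Let the last
block of a word of length $n-1$ consist of the positions $k+1,\dots,n-1$.

Let $\kappa_1\to0$, the other rates being $1$. By (\ref{V}), $V_1-m_1$ is the
mean number of customers who leave before the customer $1$. The weights in
(\ref{zero}) which survive belong to the orderings in which $1$ is first in its
block, at a position $k'+1\leq k+1$. Under $\gamma'$, in the limit, exactly the
customers after $1$ leave before it. Under $\gamma$ it does not leave first,
since $\gamma_n>0$. If the first departure is from a later position, the number
of customers who leave before $1$ is the same as under $\gamma'$. If it is from
an earlier position, this number is larger. So all limiting terms are
non-negative, and (\ref{zero}) forces $\gamma_1=\dots=\gamma_k=0$.

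Now only the orderings with $i$ among the last $n-k$ positions contribute to
(\ref{zero}). Summing over the order of the first $k$ customers, we get
\[
\sum_{A\subset J\setminus i,\ |A|=n-k-1}\psi(\kappa_i;\kappa_A)=0 .
\]
Here $\psi$ is the left side of (\ref{zero}) for the last $n-k$ positions taken
alone. It is symmetric in $\kappa_A$. Set all but $p$ of the rates $\kappa_j$,
$j\neq i$, equal to $1$. Induction on $p$ then shows that $\psi=0$. So we may
discard the first $k$ positions and assume $k=0$. For (F2), $k=0$ holds from
the start.

\emph{Step 3: the shares.} Now shorter words are served by processor sharing.
The random ordering in (\ref{star}) arranges all $n$ exponential variables in
decreasing order, so $p_j'=\kappa_j/\sum_l\kappa_l$. Put
\[
C_{ij}=\frac1{\kappa_i+\kappa_j}\quad(i\neq j),\qquad
C_{ii}=m_i+\sum_{j\neq i}C_{ij}.
\]
By (\ref{V}), $V_i(J\setminus j)=C_{ii}-C_{ij}$ for all $i,j$. The vector
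$e=p-p'$ has sum zero. So (\ref{star}) says that $Ce$ is a constant vector,
whence $\langle e,Ce\rangle=0$. The matrix $C$ is symmetric and strictly
diagonally dominant, so it is positive definite. Therefore
\begin{equation}
p_j=\kappa_j\Big/\sum_l\kappa_l . \label{first}
\end{equation}

For (F2), fix an ordering $x$ and let $\kappa_{x_l}/\kappa_{x_{l+1}}\to0$ for
all $l$. The probability of $x$ tends to $1$. All speeds are positive, so
\[
p_{x_l}\kappa_{x_n}/\kappa_{x_l}\to\gamma(c(x),l)/\gamma(c(x),n).
\]
By (\ref{first}) this limit is $1$. So the server is shared equally.

For (F3), fix $1\leq j<n$. Take $j$ slow customers with rate $\kappa\to0$, and
$n-j$ fast ones with rate $1$. By (\ref{first}), a slow customer leaves first
with probability $\kappa j/(n-j)+O(\kappa^2)$, which is also the probability
that the last customer is slow. The orderings in which all slow customers
precede all fast ones contribute
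\[
\kappa\,\frac{\gamma_1+\dots+\gamma_j}{\gamma_{j+1}+\dots+\gamma_n}+O(\kappa^2).
\]
The orderings in which two or more slow customers follow a fast one have
probability $O(\kappa^2)$. Those in which exactly one does have probability
$O(\kappa)$, and in them the fast customers occupy all but one of the positions
$j,\dots,n$. They contribute $O(\kappa^2)$ unless the fast customers get no
service. Since $\gamma_n>0$, that happens only if the slow customer is last and
$\gamma_j=\dots=\gamma_{n-1}=0$.

If $\gamma_j=\dots=\gamma_{n-1}=0$ for some $j$, these orderings already
contribute $\kappa j/(n-j)+O(\kappa^2)$. Then $\gamma_1+\dots+\gamma_j=0$, so
$\gamma_n=1$, and the position $n$ opens a new block. Otherwise
$\gamma_1+\dots+\gamma_j=j/n$ for every $j$, and the position $n$ joins the
last block. This completes the induction for (F3).

\subsection{Disciplines which ignore the order}

Consider (F4). Let $g_j$ be the speed of the customer $j$ when all of $J$ is
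present, and let $\Psi_j$ be the value of $\Psi$ on the types of
$J\setminus j$. From the balanced weights,
$\sum_{x:x_n=j}w(x)=\Psi_j\prod_{l\neq j}m_l$. So $p_j'$ is proportional to
$\kappa_j\Psi_j$, while $p_j$ is proportional to $\kappa_jg_j$. Thus
(\ref{star}) holds with $p_j-p_j'$ replaced by
\[
e_j=\kappa_j\Big(g_j\frac{\sum_l\kappa_l\Psi_l}{\sum_l\kappa_lg_l}-\Psi_j\Big),
\qquad\sum_je_j=0 .
\]

Number the customers so that $g_1>0$. Put $J'=J\setminus1$ and
$\epsilon_j=g_j\Psi_1/g_1-\Psi_j$. Let $\kappa_1\to\infty$. Then
$e_j\to\kappa_j\epsilon_j$ for $j\in J'$. All speeds in shorter words are
positive. Hence $V_1(J\setminus j)\to0$, and
$V_i(J\setminus j)\to V_i(J'\setminus j)$ for $i,j\in J'$. So (\ref{star})
gives
\[
\sum_{j\in J'}\kappa_j\epsilon_j\big[V_i(J'\setminus j)-V_i(J')\big]=0,
\qquad i\in J'.
\]

Now let $\kappa_i\to\infty$. The terms with $j\neq i$ tend to $0$. In the term
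$j=i$ we have $V_i(J'\setminus i)=0$, while $\kappa_iV_i(J')$ tends to the
inverse of the speed of $i$ in $J'$. Hence $\epsilon_i=0$. Define $\Psi$ on the
types of $J$ to be $\Psi_1/g_1$. Then $g_j=\Psi_j/\Psi$ for all $j$, so
$\gamma$ is balanced on words of length $n$. This completes the proof of
Theorem \ref{class}. \ \rule{0.5em}{0.5em}

\section{Other disciplines}

Theorems \ref{main} and \ref{qr} hold for all disciplines of Section 2. Outside
the families (F1)--(F4) we have not shown that the two conditions meet. We do
not know whether there is a discipline all of whose nodes are reciprocal but
not all quasi-reversible. The network of Theorem \ref{main} depends on
$\varepsilon$, and its routes become long as $\varepsilon\to0$. So there is no
conflict with \cite{RSV4}, where the network is fixed first and the inflow is
then made small.

\begin{thebibliography}{BDFR}

\bibitem[BP]{BP} T. Bonald, A. Prouti\`ere, Insensitivity in processor-sharing
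networks, Performance Evaluation 49 (2002).

\bibitem[B1]{B1} M. Bramson, Instability of FIFO queueing networks with quick
service times, Ann. Appl. Probab. 4 (1994).

\bibitem[B2]{B2} M. Bramson, Convergence to equilibria for fluid models of FIFO
queueing networks, Queueing Systems 22 (1996).

\bibitem[BDFR]{BDFR} A. Budhiraja, P. Dupuis, M. Fischer, K. Ramanan, Limits of
relative entropies associated with weakly interacting particle systems,
arXiv:1412.5553.

\bibitem[FW]{FW} M. Freidlin, A. Wentzell, Random Perturbations of Dynamical
Systems, Springer, 1984.

\bibitem[GS]{GS} S. Grosskinsky, H. Spohn, Stationary measures and
hydrodynamics of zero range processes with several species of particles,
arXiv:cond-mat/0305306.

\bibitem[Ke]{Ke} F. Kelly, Reversibility and Stochastic Networks, Wiley, 1979.

\bibitem[K]{K} L. Kleinrock, Communication Nets: Stochastic Message Flow and
Delay, McGraw-Hill, 1964.

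\bibitem[PRSV]{PRSV} S. Pirogov, A. Rybko, S. Shlosman, A. Vladimirov,
Propagation of chaos and Poisson Hypothesis, arXiv:1610.08492.

\bibitem[ReS]{ReS} M. Reiman, B. Simon, Open queueing systems in light traffic,
Math. Oper. Res. 14 (1989).

\bibitem[RS1]{RS1} A. Rybko, S. Shlosman, Poisson Hypothesis for information
networks I. Domain of validity, arXiv:math/0406110.

\bibitem[RS2]{RS2} A. Rybko, S. Shlosman, Poisson Hypothesis for information
networks II. Cases of violations and phase transitions, arXiv:math-ph/0410053.

\bibitem[RS3]{RS3} A. Rybko, S. Shlosman, Stationary states of the generalized
Jackson networks, arXiv:1308.1524.

\bibitem[RSV1]{RSV1} A. Rybko, S. Shlosman, A. Vladimirov, Self-averaging
property of queuing systems, arXiv:math/0510046.

\bibitem[RSV2]{RSV2} A. Rybko, S. Shlosman, A. Vladimirov, Spontaneous
resonances and the coherent states of the queuing networks, arXiv:0708.3073.

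\bibitem[RSV3]{RSV3} A. Rybko, S. Shlosman, A. Vladimirov, Absence of breakdown
of the Poisson Hypothesis I. Closed networks at low load, arXiv:0811.3577.

\bibitem[RSV4]{RSV4} A. Rybko, S. Shlosman, A. Vladimirov, Poisson Hypothesis
for open networks at low load, arXiv:1408.7034.

\bibitem[St]{St} A. Stolyar, Asymptotic behavior of the stationary distribution
for a closed queueing system, Problems Inform. Transmission 25 (1989).

\bibitem[Ti]{Ti} D. Tibi, Metastability in communication networks,
arXiv:1002.0796.

\bibitem[TV]{TV} B. T\'oth, B. Valk\'o, Onsager relations and Eulerian
hydrodynamics for systems with several conservation laws, arXiv:math/0210426.

\end{thebibliography}

\end{document}
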